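\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Thin and fat sets]{A packing condition that characterizes thin and fat sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize, in terms of weighted packings of balls, the Borel sets that are null for every doubling measure (thin sets) and those that are null for none (fat sets). The characterizations hold in every complete doubling metric space. The same condition decides which non-complete Borel metric spaces carry a doubling measure. As applications we show that the product of two fat Borel sets is fat, and that the path of a planar Brownian motion almost surely has positive doubling measure.
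\end{abstract}

\maketitle

\section{Introduction}

A measure $\mu$ on a metric space $(X,d)$ is \emph{$K$-doubling} if
\[
 0<\mu(2B)\le K\mu(B)<\infty
\]
for every ball $B$, and it is \emph{doubling} if this holds for some $K$. Here measures are Borel regular outer measures, balls are open and come with a center and a radius, and $\lambda B(x,r)=B(x,\lambda r)$. The space $X$ is doubling if every ball can be covered by a bounded number of balls of half the radius. Every complete doubling space carries a doubling measure \cite{VK,LS}. A set $E\subset X$ is \emph{thin} if every doubling measure of $X$ vanishes on $E$, and \emph{fat} if none does.

Ojala and Rajala \cite{OR} showed that even the graph of a continuous function can fail to be thin, and proposed to study which graphs are null for which doubling measures. Behind their work, and much of the earlier work in the area, lies a more basic question:
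\begin{quote}
Which sets are thin, and which sets are fat?
\end{quote}
We answer it for all Borel sets.

A \emph{weighted $r$-packing} is a countable collection of balls $B_i$ of radius at most $r$, together with weights $t_i\ge0$, such that
\[
 \sum_i t_i\chi_{B_i}\le 1\qquad\text{everywhere in }X.
\]
We call the function $\sum_i t_i\chi_{2B_i}$ the \emph{halo} of the packing.

\begin{theorem}\label{thm:thin}
Let $X$ be a complete doubling metric space and let $E\subset X$ be a Borel set, or more generally an analytic set. The following are equivalent.
\begin{enumerate}[\upshape(a)]
\item The set $E$ is thin.
\item There is a weighted $1$-packing whose halo is infinite at every point of $E$.
\item Every nonzero finite measure $\nu$ with $\nu(X\setminus E)=0$ satisfies
\[
 \sup\sum_i\nu(2B_i)=\infty,
\]
where the supremum is over the finite collections of disjoint balls $B_i$ of radius at most $1$.
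\end{enumerate}
\end{theorem}

For fat sets we need to know how large a halo can be made on a given set $A\subset X$. Define
\[
 H(A,r)=\sup\ \inf_{x\in A}\sum_i t_i\chi_{2B_i}(x)\in[0,\infty],
\]
where the supremum is over all weighted $r$-packings, and $H(\emptyset,r)=\infty$.

\begin{theorem}\label{thm:fat}
Let $X$ be a complete doubling metric space and let $E\subset X$ be a Borel set, or more generally the complement of an analytic set. The following are equivalent.
\begin{enumerate}[\upshape(a)]
\item The set $E$ is fat.
\item $\sup_{r>0}\sup_{x\in X}H(B(x,r)\setminus E,r)=\infty$.
\item $\lim_{r\to0}\sup_{x\in X}H(B(x,r)\setminus E,r)=\infty$.
\end{enumerate}
\end{theorem}

Without completeness a doubling space need not carry any doubling measure. Saksman \cite{Sak} showed that this happens even for Jordan domains in $\R^d$, $d\ge2$. The next theorem identifies the obstruction. It applies in particular to every Borel subset of $\R^d$.

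\begin{theorem}\label{thm:space}
Let $Y$ be a nonempty metric space that is Borel, or more generally analytic, in its completion. Then $Y$ carries a doubling measure if and only if $Y$ is doubling and
\[
 \sup_{r>0}\sup_{y\in Y}H(B(y,r),r)<\infty,
\]
where the balls and the packings are those of $Y$.
\end{theorem}

We give two applications. Wang, Wen and Wen \cite{WWW} proved that a product of fat uniform Cantor sets is fat. For general sets one cannot argue by slicing, since by \cite{OR} a doubling measure can charge a set whose vertical slices are single points. Packings pass to products without difficulty.

\begin{corollary}\label{cor:product}
Let $X$ and $Y$ be complete doubling metric spaces. If $E\subset X$ and $F\subset Y$ are fat and at least one of them is Borel, then $E\times F$ is fat in $X\times Y$.
\end{corollary}

The Borel assumption cannot be dropped, even for $X=Y=\R$; see Remark \ref{rem:bernstein}. The second application uses condition (c) of Theorem \ref{thm:thin}, which can be tested on a measure that is far from doubling.

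\begin{corollary}\label{cor:brownian}
Let $W$ be a planar Brownian motion. Almost surely there is a doubling measure on $\R^2$ that gives positive measure to the path $W([0,1])$.
\end{corollary}

Theorem \ref{thm:thin} says that porosity, taken in an averaged sense, is the only reason for a set to be thin. Indeed, suppose that all the weights in (b) equal one. Then the balls are disjoint, and each $x\in E$ lies in the doubles of arbitrarily small ones. This forces all the balls to miss $E$, so that $E$ is upper porous. The weights are needed, because by a theorem of Wu \cite{Wu} a middle-interval Cantor set is thin if its relative gaps tend to zero slowly enough.

On the line, thin and fat sets are the sets whose images under all quasisymmetric self-maps of $\R$ have zero and positive length, respectively. For the corresponding statement in metric spaces, see \cite[Chapter 14]{Hei} and \cite{ORS}. Sufficient conditions for thinness or fatness were given in \cite{Wu,SW,ORS}. Necessary and sufficient conditions are known for several classes of regularly constructed Cantor sets \cite{BHM,HWW,CS,Oja}. Bara\'nski carpets \cite{CW} and Zygmund graphs \cite{DiM} are thin, while rectifiable curves \cite{GKS} and H\"older graphs \cite{RS} need not be. We are not aware of an earlier characterization of thinness or fatness even for general compact subsets of $\R$, or of the domains that carry a doubling measure.

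Condition (c) of Theorem \ref{thm:thin} resembles Frostman's lemma, and we use the Hahn--Banach theorem as in Howroyd's proof of that lemma \cite{How}. Duality alone gives a pair of measures instead of one doubling measure, and it applies only to compact sets. Moreover, for Theorems \ref{thm:fat} and \ref{thm:space} infinitely many doubling measures must be glued together, while the doubling constant may grow at each gluing. Our main tool is a description of all doubling measures as the distributions of the endpoints of certain random walks on dyadic cubes (Lemmas \ref{lem:represent} and \ref{lem:doubling}). The transition probabilities of these walks can be chosen independently of each other, so that gluing costs nothing. The idea of obtaining the doubling property by moving mass between nearby cubes goes back to Vol'berg and Konyagin \cite{VK}.

Our arguments do not keep track of the exact doubling constant, whereas the constant in \cite{OR} is close to that of the Lebesgue measure. We leave the following open.

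\begin{question}
Which Borel sets in $\R^d$ are charged by a $K$-doubling measure for every $K>2^d$? Is the planar Brownian path one of them?
\end{question}

\section{Proof of the Theorems}

In this section $X$ is a nonempty complete doubling metric space, so its closed and bounded subsets are compact. We fix a $K_0$-doubling measure $m$ on $X$. All constants, including those implicit in $\lesssim$ and $\approx$, may depend on $X$ and $K_0$. Recall that analytic sets are measurable for every locally finite measure.

One direction of each theorem follows by integration. Suppose that $A\subset B(x,r)$ and that a weighted $r$-packing has halo at least $M$ on $A$. Discard the balls whose doubles miss $A$. The remaining ones lie in $B(x,4r)$, so every $K$-doubling measure $\mu$ satisfies
\begin{equation}\label{eq:easy}
 M\mu(A)\le\sum_it_i\mu(2B_i)\le K\mu(B(x,4r))\le K^3\mu(B(x,r)).
\end{equation}
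This estimate does not use completeness. We reduce the other directions to two propositions. The first is a converse of \eqref{eq:easy}.

\begin{proposition}\label{prop:packing}
For every $M\ge1$ there exist $K$ and $\delta>0$ with the following property. Let $D\subset X$ be dense, let $B_0=B(x_0,r_0)$, and let $A\subset B_0$ be an analytic set such that $\mu(A)\le\delta\mu(B_0)$ for every $K$-doubling measure $\mu$. Then there is a weighted $r_0$-packing with centers in $D$ such that
\[
 \sum_it_i\chi_{\frac74B_i}\ge M\qquad\text{on }A.
\]
\end{proposition}

\begin{proposition}\label{prop:gluing}
Let $A\subset X$ be analytic. Suppose that there exist $K$, $\delta>0$ and radii $r_j\to0$ such that for every $j$ and every ball $B$ of radius $r_j$ some $K$-doubling measure $\mu$ satisfies $\mu(A\cap B)\ge\delta\mu(B)$. Then there is a doubling measure that vanishes on $X\setminus A$.
\end{proposition}

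\begin{proof}[Proof of Theorem \ref{thm:thin}]
By \eqref{eq:easy}, (b) implies (a). If $E$ is not thin, then $\mu(E\cap B)>0$ for some $K$-doubling $\mu$ and some ball $B$ of radius one. For $\nu=\mu|_{E\cap B}$ the sums in (c) are at most $K\mu(4B)$. Thus (c) also implies (a).

Assume now that $E$ is thin, and cover $X$ by balls $B(x_j,1)$, $j\ge1$. For all $j,n\ge1$ apply Proposition \ref{prop:packing} to $E\cap B(x_j,1)$ with $M=4^{j+n}$, and multiply the weights by $2^{-j-n}$. The union of these packings is a weighted $1$-packing with
\begin{equation}\label{eq:infinite}
 \sum_it_i\chi_{\frac74B_i}=\infty\qquad\text{on }E.
\end{equation}
This gives (b).

To get (c) we remove the weights by a standard random selection. Take finitely many balls $B_1,\dots,B_n$ of the packing, with radii $r_1\ge\dots\ge r_n$, and put $B_i'=\frac78B_i$. There is a constant $C\ge1$ such that each $B_i'$ is covered by at most $C$ balls of radius $r_i/8$. If $j<i$ and $B_j'$ meets $B_i'$, then $B_j$ contains the center of one of these balls. The total weight of such indices $j$ is therefore at most $C$. Mark each $i$ independently with probability $t_i/(2C)$, and keep a marked ball $B_i'$ if it meets no marked $B_j'$ with $j<i$. The balls that are kept are disjoint, and $B_i'$ is kept with probability at least $t_i/(4C)$. Hence the supremum in (c) is at least
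\[
 \frac1{4C}\sum_{i=1}^nt_i\nu(2B_i')=\frac1{4C}\int\sum_{i=1}^nt_i\chi_{\frac74B_i}\,d\nu,
\]
which is unbounded by \eqref{eq:infinite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fat}]
Clearly (c) implies (b). If a $K$-doubling measure vanishes on $E$, then $H(B(x,r)\setminus E,r)\le K^3$ by \eqref{eq:easy}, so (b) implies (a). If (c) fails, there exist $M$ and $r_j\to0$ such that $H(B(x,r_j)\setminus E,r_j)<M$ for all $x$ and $j$. By Proposition \ref{prop:packing} the set $A=X\setminus E$ then satisfies the assumption of Proposition \ref{prop:gluing}, and so $E$ is not fat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:space}]
A space that carries a doubling measure is doubling by the usual volume argument, and the bound for $H$ follows from \eqref{eq:easy}. Conversely, suppose that $Y$ is doubling and that the supremum is less than $M$. The completion $X$ of $Y$ is doubling. A weighted packing of $X$ with centers in $Y$ restricts to a weighted packing of $Y$. Therefore Proposition \ref{prop:packing}, with $D=Y$, gives for every ball $B$ of $X$ centered in $Y$ a $K$-doubling measure with $\mu(Y\cap B)>\delta\mu(B)$. For an arbitrary ball $B(x,r)$ there is $y\in Y$ with $B(y,r/2)\subset B(x,r)\subset B(y,2r)$, so the same holds for all balls with $\delta K^{-2}$ in place of $\delta$. By Proposition \ref{prop:gluing} some doubling measure on $X$ vanishes outside $Y$. Its restriction to $Y$ is doubling.
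\end{proof}

It remains to prove the two propositions.

\subsection{Constructing the measures}

Let $\rho=1/100$. By \cite[Theorem 2.1]{KRS} there are Borel partitions $\D_k$, $k\in\Z$, of $X$ such that $\D_{k+1}$ refines $\D_k$ and every $Q\in\D_k$ contains a point $x_Q$ with
\begin{equation}\label{eq:cubes}
 B(x_Q,\rho^k/3)\subset Q\subset B(x_Q,2\rho^k).
\end{equation}
We call $Q$ a cube of level $k$ and regard the level as part of the cube. The \emph{children} of $Q$ are the cubes of level $k+1$ inside it. Its \emph{neighbors} are the other cubes $Q'\in\D_k$ with $\dist(Q,Q')\le\rho^k$. A \emph{successor} of $Q$ is a child of $Q$ or a child of a neighbor of $Q$. In the latter case the step from $Q$ to the successor is called a \emph{slip}. Since $X$ is doubling, there is $N$ such that every cube has at most $N$ successors, and hence at most $N$ neighbors.

A \emph{path} from $Q\in\D_k$ is a sequence $\omega=(Q_j)_{j\ge k}$ in which $Q_k=Q$ and each $Q_{j+1}$ is a successor of $Q_j$. The paths from $Q$ form a compact metrizable space $\Omega_Q$ in the product topology. As $d(x_{Q_j},x_{Q_{j+1}})\le7\rho^j$, the points $x_{Q_j}$ converge to an \emph{endpoint} $\pi(\omega)$, and
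\begin{equation}\label{eq:end}
 d(\pi(\omega),y)<10\rho^j\qquad\text{for all }j\ge k\text{ and }y\in Q_j.
\end{equation}
In particular $\pi\colon\Omega_Q\to X$ is continuous.

Let $0<\eps\le1/(2N)$. A probability vector on the successors of a cube is \emph{admissible} if
\begin{enumerate}[(i)]
\item every child has probability at least $\eps$,
\item every slip has probability at least $\eps^2$,
\item the slips have total probability at most $\eps/2$.
\end{enumerate}
For example, we may give $\eps^2$ to each slip and divide the rest evenly among the children. An \emph{$\eps$-walk} from $Q$ is a probability measure on $\Omega_Q$ under which the conditional distribution of $Q_{j+1}$, given $Q_k,\dots,Q_j$, is always admissible. To specify a walk one chooses an admissible vector after each finite path. These choices may depend on the whole past, and there is no constraint linking them.

Every doubling measure arises from such walks.

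\begin{lemma}\label{lem:represent}
For every $K$ there exists $\eps\in(0,1/(2N)]$ such that the following holds. If $\mu$ is $K$-doubling and $k\in\Z$, then there are $\eps$-walks $P_Q$ from the cubes $Q\in\D_k$ with
\[
 \mu=\sum_{Q\in\D_k}\mu(Q)\,\pi_\sharp P_Q.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:cubes} there is $a=a(K)\in(0,1]$ such that $\mu(R)\ge a\mu(Q)$ whenever $R$ is a successor of $Q$. Let $\eps=a/(2N)$. For each neighbor $Q'$ of a cube $Q$ put
\[
 q(Q,Q')=\frac{\eps}{2N}\min\Big\{1,\frac{\mu(Q')}{\mu(Q)}\Big\},
\]
and let $q(Q,Q)=1-\sum_{Q'\ne Q}q(Q,Q')\ge1-\eps/2$. If $R$ is a successor of $Q$ and $Q'$ is the parent of $R$, define
\[
 p(Q,R)=q(Q,Q')\frac{\mu(R)}{\mu(Q')}.
\]
Then $p(Q,\cdot)$ is a probability vector satisfying (iii). A child has probability at least $a/2\ge\eps$. For a slip, $R$ is a successor of both $Q$ and $Q'$, so $p(Q,R)\ge\eps a/(2N)=\eps^2$. Thus the Markov chains $P_Q$ with transition probabilities $p$ are $\eps$-walks.

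Since $\mu(Q)q(Q,Q')$ is symmetric in $Q$ and $Q'$, we have $\sum_Q\mu(Q)q(Q,Q')=\mu(Q')$, and so $\sum_Q\mu(Q)p(Q,R)=\mu(R)$. By induction the measure $\PP=\sum_{Q\in\D_k}\mu(Q)P_Q$ satisfies $\PP(Q_j=R)=\mu(R)$ for all $j\ge k$ and $R\in\D_j$. For a continuous $f$ with bounded support we get
\[
 \int f\circ\pi\,d\PP=\lim_{j\to\infty}\sum_{R\in\D_j}f(x_R)\mu(R)=\int f\,d\mu.\qedhere
\]
\end{proof}

\subsection{The measures are doubling}

Conversely, every choice of walks gives a doubling measure. The reason is that, by (i) and (iii), a long run of slips is much less likely than any prescribed run of steps to children.

\begin{lemma}\label{lem:doubling}
For every $\eps\in(0,1/(2N)]$ there exists $K$ such that for all $k\in\Z$ and all $\eps$-walks $P_Q$ from the cubes $Q\in\D_k$, the measure
\[
 \mu=\sum_{Q\in\D_k}m(Q)\,\pi_\sharp P_Q
\]
is $K$-doubling.
\end{lemma}

\begin{proof}
Write $\PP=\sum_Qm(Q)P_Q$ and let $B=B(x,r)$. If $r\ge20\rho^k$, then \eqref{eq:end} gives $\mu(B)\ge m(\frac12B)$ and $\mu(2B)\le m(3B)$, and we are done. Otherwise choose $n>k$ with $20\rho^n\le r<20\rho^{n-1}$. Let $R_j$ be the cube of level $j$ that contains $x$. Every path through $R_n$ ends in $B$. In particular
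\begin{equation}\label{eq:straight}
 \mu(B)\ge m(R_k)\eps^{n-k}>0.
\end{equation}
For $k\le j\le n-2$ let $a_j$ be the $\PP$-measure of the set of paths for which $R_{j+1}$ is a successor of $Q_j$. From such a cube $Q_j$ the walk may continue through $R_{j+1},\dots,R_n$. By (i) and (ii),
\begin{equation}\label{eq:oneslip}
 \mu(B)\ge a_j\,\eps^2\eps^{n-j-1}.
\end{equation}

Now consider the paths that end in $2B$. Call the step from $Q_j$ to $Q_{j+1}$ step $j$. We classify the paths according to the largest $j\in\{k,\dots,n-2\}$ for which step $j$ is not a slip. If there is such a $j$, then every $y\in Q_{j+1}\subset Q_j$ satisfies
\[
 d(x,y)<40\rho^{n-1}+10\rho^{j+1}<\rho^j
\]
by \eqref{eq:end}. Hence $R_j$ is $Q_j$ or a neighbor of it, and $R_{j+1}$ is a successor of $Q_j$. Moreover the steps $j+1,\dots,n-2$ are slips. By (iii) and \eqref{eq:oneslip} these paths have measure at most
\[
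 a_j(\eps/2)^{n-2-j}\le2^{-(n-2-j)}\eps^{-3}\mu(B).
\]
If there is no such $j$, then the first $n-1-k$ steps are slips, and the path starts from a cube inside $B(x,50\rho^k)$. By \eqref{eq:straight} these paths have measure at most
\[
 m(B(x,50\rho^k))\eps^{n-1-k}\lesssim m(R_k)\eps^{n-1-k}\le\eps^{-1}\mu(B).
\]
Summing up, $\mu(2B)\lesssim\eps^{-3}\mu(B)$.
\end{proof}

For an analytic set $A\subset X$ and a cube $Q$ we write
\[
 u_\eps(A,Q)=\sup\{P(\pi^{-1}(A)):P\text{ is an $\eps$-walk from }Q\}.
\]

\subsection{Gluing the measures}

\begin{proof}[Proof of Proposition \ref{prop:gluing}]
Let $\eps$ be given by Lemma \ref{lem:represent} for the constant $K$. Call a level $k$ \emph{good} if $\rho^{k+1}<6r_j\le\rho^k$ for some $j$. There are arbitrarily large good levels.

Let $Q$ be a cube of such a level $k$, let $B=B(x_Q,r_j)$, and take a $K$-doubling $\mu$ with $\mu(A\cap B)\ge\delta\mu(B)$. Represent $\mu$ by walks from level $k+1$, using Lemma \ref{lem:represent}. By \eqref{eq:end} and \eqref{eq:cubes}, a path that starts on this level and ends in $B$ starts from a child of $Q$. Since $Q\subset2^{11}B$, we obtain
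\[
 \delta\mu(B)\le\mu(Q)\max_Ru_\eps(A,R)\le K^{11}\mu(B)\max_Ru_\eps(A,R),
\]
where $R$ runs over the children of $Q$. By (i), $u_\eps(A,Q)\ge\eps\delta K^{-11}=:2\eta$. For every cube $Q$ of a good level we can thus fix an $\eps$-walk $P_Q$ and a compact set $L_Q\subset\Omega_Q$ such that $\pi(L_Q)\subset A$ and $P_Q(L_Q)\ge\eta$.

We now define a walk from each cube of level $0$. Use any admissible vectors until a cube $Q$ of a good level is reached. There begin a \emph{trial}: use the transition probabilities of $P_Q$ for as long as the part of the path starting from $Q$ is an initial segment of some element of $L_Q$. If this ceases to hold, proceed to the next good level with any admissible vectors, and begin a new trial.

These rules define an $\eps$-walk. Given the past, each trial lasts forever with probability at least $\eta$, so almost surely some trial does. Since the sets $L_Q$ are closed, a tail of the path then belongs to one of them, and the path ends in $A$. Lemma \ref{lem:doubling}, applied to these walks, gives a doubling measure that vanishes on $X\setminus A$.
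\end{proof}

\subsection{Approximating by open sets}

The next lemma is an outer regularity statement that holds for all $\eps$-walks simultaneously. Results of this kind are known in the theory of gambling, see \cite{MS}, but we include a proof.

We use Choquet's capacitability theorem \cite[Theorem 30.13]{Kec} in the following form. Let $c$ be a finite, nonnegative, monotone function on the subsets of a compact metrizable space. Suppose that $c(S)$ is always the infimum of $c(G)$ over the open sets $G\supset S$, and that $c$ is continuous along increasing sequences of sets. Then for every analytic $S$ the number $c(S)$ is the supremum of $c(L)$ over the compact sets $L\subset S$.

\begin{lemma}\label{lem:open}
Let $A\subset X$ be analytic, let $Q$ be a cube and let $\eta>0$. There is an open set $U\supset A$ with $u_\eps(U,Q)\le u_\eps(A,Q)+\eta$.
\end{lemma}

\begin{proof}
For a finite path $\alpha$ from $Q$, let $[\alpha]\subset\Omega_Q$ be the set of its extensions. For an arbitrary $S\subset\Omega_Q$ put
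\[
 c_\alpha(S)=\inf_G\sup_PP(G\mid[\alpha]),
\]
where $G$ runs over the open sets containing $S\cap[\alpha]$ and $P$ over the $\eps$-walks from $Q$. When $\alpha$ consists of $Q$ alone we write $c=c_\alpha$. The function $c$ is monotone and countably subadditive. Transition probabilities after different finite paths can be chosen independently, and therefore
\begin{equation}\label{eq:super}
 \sum_Rp(R)\,c_{\alpha R}(S)\le c_\alpha(S)
\end{equation}
for every admissible vector $p$ on the successors $R$ of the last cube of $\alpha$.

Fix $0<\theta<1$. We first show that the set
\[
 Z(S)=\{\omega\in S:c_\alpha(S)<\theta\text{ for all initial segments $\alpha$ of }\omega\}
\]
satisfies $c(Z(S))=0$. An open set $G\supset Z(S)$ is a disjoint union of sets $[\alpha]$. For each of these that meets $Z(S)$ there is an open $G_\alpha$ such that $S\cap[\alpha]\subset G_\alpha\subset[\alpha]$ and $P(G_\alpha)\le\theta P([\alpha])$ for all $P$. The sets $G_\alpha$ cover $Z(S)$, so $c(Z(S))\le\theta c(G)$. Taking the infimum over $G$ gives $c(Z(S))\le\theta c(Z(S))$, as required.

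Next let $S_n$ increase to $S$, and put $v(\alpha)=\lim_nc_\alpha(S_n)$. By \eqref{eq:super}, the values of $v$ on the initial segments of a path form a nonnegative supermartingale under every $\eps$-walk. Let $G$ be the open set of paths having an initial segment with $v(\alpha)\ge\theta$. The maximal inequality gives $c(G)\le\theta^{-1}\lim_nc(S_n)$. Since $S\subset G\cup\bigcup_nZ(S_n)$, the same bound holds for $c(S)$. Letting $\theta\to1$ we get $c(S)=\lim_nc(S_n)$. Thus Choquet's theorem applies to $c$.

If $L$ is compact, it is the intersection of a decreasing sequence of open and closed sets $L_n$. Choose $\eps$-walks with $P_n(L_n)\ge c(L)-1/n$. A weak limit $P$ of a subsequence is again an $\eps$-walk, and $P(L_n)\ge c(L)$ for all $n$. Hence $c(L)\le P(L)$.

By Choquet's theorem it follows that $c(\pi^{-1}(A))\le u_\eps(A,Q)$. Choose an open $G\supset\pi^{-1}(A)$ with $c(G)\le u_\eps(A,Q)+\eta$. Since $\Omega_Q\setminus G$ is compact, the set $U=X\setminus\pi(\Omega_Q\setminus G)$ is open. It contains $A$, and $\pi^{-1}(U)\subset G$.
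\end{proof}

\subsection{Passing from two measures to one}

Duality will give us a doubling inequality with different measures on its two sides. We turn this into a doubling measure by a Whitney-type extension.

\begin{lemma}\label{lem:two}
For every $M\ge1$ there exist $K$ and $\delta>0$ with the following property. Let $L\subset B_0=B(x_0,r_0)$ be compact. Suppose that $\nu$ is a probability measure on $L$ and that $\sigma_0$ is a measure with $\sigma_0(X)\le M$ such that
\begin{equation}\label{eq:two}
 \nu(\tfrac32B)\le\sigma_0(B)
\end{equation}
for all balls $B$ of radius at most $r_0$. Then some $K$-doubling measure $\mu$ satisfies $\mu(L)>\delta\mu(B_0)$.
\end{lemma}

\begin{proof}
In this proof the implicit constants may also depend on $M$. Normalize $m$ so that $m(B_0)=1$ and let $\sigma=\sigma_0+m$. Then \eqref{eq:two} holds for $\sigma$ as well, and
\begin{equation}\label{eq:large}
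 \sigma(B(x,r))\approx m(B(x,r))\qquad\text{for }x\in B_0\text{ and }r\ge r_0/2.
\end{equation}

\textbf{First step: a set on which $\sigma$ is doubling.}
For $\Lambda\ge1$ let $F$ be the set of those $x\in L$ for which
\begin{equation}\label{eq:F}
 \sigma(B(x,r))\le\Lambda\,\nu(B(x,\tfrac54r))\qquad\text{for all }0<r\le r_0.
\end{equation}
By approximating $r$ from below one sees that $F$ is closed. Let $L'\subset L\setminus F$ be compact. For each $x\in L'$ choose a radius $r_x$ for which \eqref{eq:F} fails, and cover $L'$ by finitely many of the balls $B(x,r_x/8)$. Go through their centers in order of decreasing radius, and keep $B(x,r_x)$ unless $x\in\frac98B$ for a ball $B$ that was kept earlier.

Let $B_l$ be the balls that are kept. The balls $\frac54B_l$ cover $L'$. If two of the $B_l$ have radii $r'\le r$, their centers are at least $\frac98r$ apart, and so they can meet only if $r'>r/8$. Since $X$ is doubling, the $B_l$ have bounded overlap. Consequently
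\[
 \nu(L')\le\Lambda^{-1}\sum_l\sigma(B_l)\lesssim\Lambda^{-1}\sigma(2B_0)\lesssim\Lambda^{-1}.
\]
We can therefore fix $\Lambda\approx1$ such that $\nu(F)\ge1/2$.

Cover $F$ by balls of radius $r$ that are centered in $F$ and have bounded overlap, apply \eqref{eq:two} to each of them, and let $r\to0$. This gives
\begin{equation}\label{eq:massF}
 \sigma(F)\gtrsim\nu(F)\ge1/2.
\end{equation}
For $x\in F$ and $r\le r_0$ we have $\sigma(B(x,r))\le\Lambda\sigma(B(x,\frac56r))$ by \eqref{eq:F} and \eqref{eq:two}. Iterating this, and using \eqref{eq:large} for large radii, we get
\begin{equation}\label{eq:doublingF}
 \sigma(B(x,2r))\lesssim\sigma(B(x,r))\qquad\text{for all }x\in F\text{ and }r>0.
\end{equation}

Write $\ell(y)=\dist(y,F)$. If $y\notin F$, if $\ell=\ell(y)$ and if $x\in F$ is nearest to $y$, then
\begin{equation}\label{eq:whitney}
 \sigma(B(y,\tfrac34\ell))\approx\sigma(B(x,\ell)).
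\end{equation}
The upper bound follows from \eqref{eq:doublingF}. For $\ell>r_0$ the lower bound follows from $\sigma\ge m$ and \eqref{eq:large}. For $\ell\le r_0$ it follows from \eqref{eq:doublingF} and
\[
 \sigma(B(y,\tfrac34\ell))\ge\nu(B(y,\tfrac98\ell))\ge\nu(B(x,\tfrac18\ell))\ge\Lambda^{-1}\sigma(B(x,\tfrac1{10}\ell)).
\]

\textbf{Second step: averaging outside $F$.}
Define
\[
 \mu=\sigma|_F+w\,m|_{X\setminus F},\qquad\text{where }\ w(y)=\frac{\sigma(B(y,\frac34\ell(y)))}{m(B(y,\ell(y)))}.
\]
For $z\notin F$ let $T_z=\{y:d(y,z)<\frac34\ell(y)\}$. On $T_z$ we have $\frac14\ell(y)<\ell(z)<\frac74\ell(y)$, and
\[
 B(z,\ell(z)/3)\subset T_z\subset B(z,3\ell(z)).
\]
Hence $\int_{T_z}m(B(y,\ell(y)))^{-1}\,dm(y)\approx1$. By Fubini's theorem, for $x\in F$,
\[
 \mu(B(x,r)\setminus F)=\int_{X\setminus F}\int_{T_z\cap B(x,r)}\frac{dm(y)}{m(B(y,\ell(y)))}\,d\sigma(z).
\]
The set $T_z$ lies inside $B(x,r)$ if $z\in B(x,r/4)$, and it misses $B(x,r)$ if $z\notin B(x,2r)$. Together with \eqref{eq:doublingF} this gives
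\begin{equation}\label{eq:same}
 \mu(B(x,r))\approx\sigma(B(x,r))\qquad\text{for all }x\in F\text{ and }r>0.
\end{equation}
In particular $\mu(B_0)\lesssim1$, while $\mu(L)\gtrsim1$ by \eqref{eq:massF}.

It remains to check the doubling condition for a ball $B(y,r)$. Let $\ell=\ell(y)$ and let $x\in F$ be nearest to $y$. If $r\ge2\ell$, then $B(x,r/2)\subset B(y,r)$ and $B(y,2r)\subset B(x,3r)$, and we use \eqref{eq:same} and \eqref{eq:doublingF}. Suppose that $r<2\ell$. By \eqref{eq:whitney} and \eqref{eq:doublingF} we have $w\approx w(y)$ on $B(y,\ell/2)$. Since $m$ is doubling, this settles the case $r\le\ell/4$. Finally, if $\ell/4<r<2\ell$, then
\[
 \mu(B(y,r))\gtrsim w(y)m(B(y,\ell))\approx\sigma(B(x,\ell))\approx\mu(B(x,5\ell))\ge\mu(B(y,2r)).\qedhere
\]
\end{proof}

\subsection{Constructing the packing}

We construct the packing first for compact sets, then for open sets, and finally for analytic sets.

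\begin{lemma}\label{lem:compact}
Let $M\ge1$ and let $K$ and $\delta$ be as in Lemma \ref{lem:two}. Suppose that $L\subset B_0=B(x_0,r_0)$ is compact and that $\mu(L)\le\delta\mu(B_0)$ for every $K$-doubling $\mu$. Then there is a finite weighted $r_0$-packing with centers in $3B_0$ such that $\sum_it_i\chi_{\frac32B_i}\ge M$ on $L$.
\end{lemma}

\begin{proof}
Suppose that there is no such packing; in particular $L\ne\emptyset$. Let $\mathcal B$ be the family of balls $B$ of radius at most $r_0$ for which $\frac32B$ meets $L$. These balls have centers in $3B_0$ and lie in the compact set $Z=\overline{4B_0}$. Let $\mathcal C$ be the convex cone of pairs $(f,g)\in C(Z)\times C(L)$ such that
\[
 f\ge\sum_it_i\chi_{B_i}\ \text{ on }Z\qquad\text{and}\qquad g\le\sum_it_i\chi_{\frac32B_i}\ \text{ on }L
\]
for some finite collection of balls $B_i\in\mathcal B$ and numbers $t_i\ge0$. By assumption $\mathcal C$ is disjoint from the open convex set $\mathcal O=\{(f,g):f<1,\ g>M\}$. By the Hahn--Banach and Riesz theorems there are signed measures $\sigma_0$ on $Z$ and $\nu$ on $L$ such that $\int g\,d\nu-\int f\,d\sigma_0$ is nonpositive on $\mathcal C$ and positive on $\mathcal O$.

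The cone contains all pairs with $f\ge0$ and $g\le0$, so both measures are nonnegative. Letting $(f,g)$ tend to $(1,M)$ within $\mathcal O$ gives $\sigma_0(Z)\le M\nu(L)$. The measures are not both zero, so we may normalize $\nu(L)=1$. Let $s<r\le r_0$ and $B(x,s)\in\mathcal B$. Choose $f$ between the indicators of $B(x,s)$ and $B(x,r)$, and let $g$ increase to the indicator of $B(x,\frac32s)$. We get $\nu(B(x,\frac32s))\le\sigma_0(B(x,r))$. This is trivially true also when $B(x,s)\notin\mathcal B$. Letting $s\to r$ gives \eqref{eq:two}, and Lemma \ref{lem:two} contradicts the assumption on $L$.
\end{proof}

\begin{lemma}\label{lem:opencase}
Proposition \ref{prop:packing} holds for open sets $A$.
\end{lemma}

\begin{proof}
Take $K$ and $\delta$ from Lemma \ref{lem:compact} with $M+K_0^6$ in place of $M$. Let $L_n\subset A$ be an increasing sequence of compact sets whose interiors cover $A$, and let $\mathcal P_n$ be the packing that the lemma gives for $L_n$. We want to pass to a limit, and must show that the halo is not lost to smaller and smaller balls.

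First we discretize. For each radius $r'=0.99^jr_0$, $j\ge0$, choose a finite subset of $D$ that comes within distance $r'/100$ of every point of $3B_0$. Let $\mathcal F$ be the countable family of balls with these radii and centers. For every ball $B$ with center in $3B_0$ and radius $r\le r_0$ we can choose $B'\in\mathcal F$ with radius between $0.97r$ and $0.98r$ such that
\[
 B'\subset B\qquad\text{and}\qquad\tfrac85B\subset\tfrac74B'.
\]
Replace each ball $B$ of $\mathcal P_n$ by $B'$, adding the weights of repeated balls. This gives weights $t_n\colon\mathcal F\to[0,1]$ that again form a packing. Along a subsequence, $t_n$ converges pointwise to some $t$. By Fatou's lemma $t$ is a weighted $r_0$-packing.

Fix $x\in A$ and choose $s>0$ such that $B(x,s)\subset L_n$ for all large $n$. Let $(B_i,t_i)$ be the balls and weights of such a $\mathcal P_n$, and call a ball small if its radius is less than $10s$. If $B_i$ is small and $\frac32B_i$ meets $B(x,s)$, then $B_i\subset B(x,26s)$. Therefore
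\[
 \int_{B(x,s)}\sum_{B_i\text{ small}}t_i\chi_{\frac32B_i}\,dm\le K_0\,m(B(x,26s))\le K_0^6\,m(B(x,s)),
\]
and the integrand is at most $K_0^6$ at some point $z\in B(x,s)$. The balls that are not small and satisfy $z\in\frac32B_i$ thus have total weight at least $M$. Each of them satisfies $x\in\frac85B_i$. Consequently $\sum t_n(B')\ge M$, where the sum is over the balls $B'\in\mathcal F$ of radius at least $9s$ with $x\in\frac74B'$. This is a finite family that does not depend on $n$, so the inequality holds also for $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:packing}]
Let $K_1$ and $\delta_1$ be the constants of Lemma \ref{lem:opencase} for the given $M$. Let $\eps$ be given by Lemma \ref{lem:represent} for $K_1$, and let $K$ be given by Lemma \ref{lem:doubling} for this $\eps$. The number $\delta$ is chosen at the end.

Take $k$ with $\rho^{k+1}<r_0\le\rho^k$, and let $\mathcal Q$ be the finite family of cubes of level $k$ inside $B^*=B(x_0,11\rho^k)$. There is a constant $C$ such that $m(B^*)\le Cm(Q)$ for all $Q\in\mathcal Q$. By \eqref{eq:end}, every path from level $k$ that ends in $B_0$ starts from a cube of $\mathcal Q$.

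Let $P_Q$ be any $\eps$-walk from a cube $Q\in\mathcal Q$. Choose $\eps$-walks from the other cubes of level $k$ arbitrarily, and form the $K$-doubling measure $\mu$ of Lemma \ref{lem:doubling}. Then
\[
 m(Q)P_Q(\pi^{-1}(A))\le\mu(A)\le\delta\mu(B_0)\le\delta m(B^*),
\]
and so $u_\eps(A,Q)\le C\delta$. Apply Lemma \ref{lem:open} to each $Q\in\mathcal Q$ and intersect the resulting open sets with each other and with $B_0$. We obtain an open set $U$ such that $A\subset U\subset B_0$ and $u_\eps(U,Q)\le2C\delta$ for all $Q\in\mathcal Q$.

Now let $\mu$ be any $K_1$-doubling measure. By Lemma \ref{lem:represent},
\[
 \mu(U)\le\sum_{Q\in\mathcal Q}\mu(Q)u_\eps(U,Q)\le2C\delta\mu(B^*)\le2C\delta K_1^{11}\mu(B_0).
\]
With $\delta=\delta_1/(2CK_1^{11})$, Lemma \ref{lem:opencase} applies to $U$ and gives the required packing.
\end{proof}

\section{Proof of the Corollaries}

\subsection{The product is fat}

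We prove Corollary \ref{cor:product}. Give $X\times Y$ the maximum metric and assume that $E$ is Borel. Suppose that $\mu$ is a $K$-doubling measure on $X\times Y$ and that $E\times F$ lies in a Borel set $Z$ with $\mu(Z)=0$. The set $\{y:E\times\{y\}\subset Z\}$ contains $F$, and its complement is the projection of the Borel set $(E\times Y)\setminus Z$. Replacing $F$ by this set, we may assume that $Y\setminus F$ is analytic.

Let $M>2K^4$. By Theorem \ref{thm:fat}(c) there are balls $B\subset X$ and $B'\subset Y$ of the same radius $r$ such that $H(B\setminus E,r)>M$ and $H(B'\setminus F,r)>M$. Take a weighted $r$-packing $(B_i,t_i)$ in $X$ whose halo is at least $M$ on $B\setminus E$. As before we may assume that $B_i\subset4B$. If $r_i$ is the radius of $B_i$ and $\{y_l\}$ is a maximal $r_i$-separated subset of $B'$, then
\begin{align*}
 \mu(2B_i\times B')&\le\sum_l\mu\big(2B_i\times B(y_l,2r_i)\big)\\
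 &\le K^2\sum_l\mu\big(\tfrac12B_i\times B(y_l,r_i/2)\big)\le K^2\mu(B_i\times2B').
\end{align*}
Multiplying by $t_i$ and summing, we get
\[
 M\mu((B\setminus E)\times B')\le K^2\mu(4B\times2B')\le K^4\mu(B\times B').
\]
Thus $(B\setminus E)\times B'$ has less than half of the measure of $B\times B'$. By symmetry so does $B\times(B'\setminus F)$. Hence $\mu(E\times F)>0$, a contradiction. \qed

\begin{remark}\label{rem:bernstein}
There are fat sets $E,F\subset\R$ whose product is not fat. By \cite[Theorem 4.1]{KRS} some doubling measure on $\R^2$ vanishes outside a set $S$ of packing dimension at most $1/4$. As in \cite{RS}, we use a generic rotation. The directions determined by pairs of points of $S$ form a set of Hausdorff dimension at most $1/2$, so after rotating we may assume that $S$ meets each horizontal and each vertical line at most once.

Enumerate the uncountable compact subsets of $\R$ as $C_\alpha$, $\alpha<\mathfrak c$. By transfinite recursion choose $x_\alpha,y_\alpha\in C_\alpha$ so that no pair $(x_\alpha,y_\beta)$ lies in $S$. This is possible because fewer than $\mathfrak c$ points are excluded at each stage. The sets $E=\{x_\alpha\}$ and $F=\{y_\alpha\}$ meet every uncountable compact set. Since doubling measures on $\R$ have no atoms, both sets are fat. However, $E\times F$ misses $S$.
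\end{remark}

\subsection{The Brownian path is not thin}

We prove Corollary \ref{cor:brownian}. Let $W$ start at the origin and let $T$ be its exit time from the unit disc. It suffices to show that $W([0,T])$ is almost surely not thin. Indeed, by scaling the same then holds for the path stopped on leaving $B(0,2^{-j})$, for every $j$, and for large $j$ this path is a part of $W([0,1])$.

Let $\tau(A)=\int_0^T\chi_A(W_t)\,dt$ be the occupation measure, and let $\nu$ be its restriction to the annulus $\{1/3\le|x|\le2/3\}$. This is a nonzero finite measure on the compact set $W([0,T])$. We show that it almost surely violates Theorem \ref{thm:thin}(c).

Consider the function
\[
 \varphi(x)=3+\log(1+|x|^2)-\frac2{1+|x|^2},\qquad\text{for which }\ \Delta\varphi(x)=\frac{4(3-|x|^2)}{(1+|x|^2)^3}.
\]
We have $\varphi\ge1$ everywhere and $\Delta\varphi<0$ for $|x|\ge2$. Choosing first a small $\theta>0$ and then a large $\kappa$, we get
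\begin{equation}\label{eq:supersolution}
 \tfrac12\Delta\varphi+\theta V\varphi\le0\ \text{ in }\R^2,\qquad\text{where }V=\chi_{B(0,17)}-\kappa\chi_{B(0,2)}.
\end{equation}
For $n\ge8$, $r=2^{-n}$ and $z\in r\Z^2$ with $1/4\le|z|\le3/4$ define
\[
 e(n,z)=\max\big\{\tau(B(z,17r))-\kappa\,\tau(B(z,2r)),\,0\big\}.
\]
We claim that
\begin{equation}\label{eq:error}
 \EE\,e(n,z)\lesssim r^2n^{-2}.
\end{equation}

Put $I_t=\int_0^tV((W_s-z)/r)\,ds$, so that $e(n,z)=\max\{I_T,0\}$. By It\^o's formula and \eqref{eq:supersolution}, the process $\exp(\theta r^{-2}I_t)\varphi((W_t-z)/r)$ is a nonnegative supermartingale, whatever the starting point. Since $|W_T-z|\ge1/4$, we have $\varphi((W_T-z)/r)\gtrsim n$. For a starting point $x$ with $|x-z|\le17r$, optional stopping now gives
\[
 \EE_x\max\{I_T,0\}\le\theta^{-1}r^2\,\EE_x\exp(\theta r^{-2}I_T)\lesssim r^2n^{-1}.
\]
For the motion started at the origin, $I_t=0$ until the closure of $B(z,17r)$ is hit. The unit disc lies in $B(z,2)$, so the probability that this happens before time $T$ is at most
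\[
 \frac{\log(2/|z|)}{\log(2/(17r))}\lesssim n^{-1}.
\]
The strong Markov property gives \eqref{eq:error}. For each $n$ the number of points $z$ is $\lesssim r^{-2}$, and $\sum_nn^{-2}<\infty$. Hence $\Sigma=\sum_{n,z}e(n,z)$ is almost surely finite.

Finally, take disjoint balls $B_i$ of radius at most one with $\nu(2B_i)>0$. At most an absolute number $C$ of them have radius $2^{-5}$ or more, and each of these contributes at most $T$ to $\sum_i\nu(2B_i)$. For any other ball $B_i=B(x,s)$ choose $r=2^{-n}$ with $4r\le s<8r$, and $z\in r\Z^2$ with $|z-x|<r$. Then $n\ge8$, $B(z,2r)\subset B_i$ and $2B_i\subset B(z,17r)$. As $2B_i$ meets the annulus, $1/4\le|z|\le3/4$. Thus
\[
 \nu(2B_i)\le\kappa\,\tau(B_i)+e(n,z).
\]
Disjoint balls give different pairs $(n,z)$, and so
\[
 \sum_i\nu(2B_i)\le(C+\kappa)T+\Sigma.
\]
The right-hand side is almost surely finite and does not depend on the balls. By Theorem \ref{thm:thin}, the set $W([0,T])$ is not thin. \qed

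\end{document}
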